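# Bottom- and Charm-Mass Effects in Top-Quark Decay at NNNLO in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The NNNLO QCD corrections to $t\to b+W^++X$ are known only for massless $b$ and $c$ quarks. We derive their dependence on both masses for the width $\Gamma_t$ and the $W$-helicity fractions $f_{L,R,0}$, keeping $m_W/m_t$ exact. The leading mass effect at this order is linear in $m_{b,c}/m_t$. We obtain this term and all logarithms multiplying $m_{b,c}^2/m_t^2$ analytically, so that the first undetermined term is of order $\alpha_s^3m_b^2/m_t^2$, without a logarithm. The masses enlarge the NNNLO correction to $\Gamma_t$ by 7% and those to $f_0$ and $f_L$ by 8%. The pole-scheme prediction for $\Gamma_t$ moves from $1.3148$ to $1.3140$ GeV. We also give the linear term of the $W$-energy distribution, and reduce the term linear in $m_b$ at N⁴LO to existing calculations.

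***Introduction.*** — Future colliders are expected to measure the top-quark width to 20–26 MeV. With this in view, Chen, Chen, Guan and Ma computed $\Gamma_t$, $f_{L,R,0}$ and the $W$-energy distribution at next-to-next-to-next-to-leading order (NNNLO) in QCD [1]. The leading-color width is known analytically [2]. Later work has added the full set of structure functions and short-distance mass schemes [3], a scale-setting analysis [4], and the angular distribution of polarized top quarks at NNLO [5].

In all the third-order results the quarks lighter than the top are massless. Ref. [1] included $m_b$ in the width through NNLO. It found that the NLO and NNLO coefficients both change by $-1.47\%$, and suggested a similar change at NNNLO.

Such an extrapolation cannot be relied on, because closed loops of a massive quark produce terms linear in its mass. These terms are known in the heavy-quark pole mass [6–9] and in the NNLO semileptonic $b$ width [10]. They have the same origin as the leading renormalon, which cancels from inclusive widths when the pole mass is eliminated [11]. Hoang and Manohar identified the linear charm-mass term as an infrared effect of this kind [12], and its impact on the top pole mass was studied in Refs. [13,14]. We take this mechanism, the heavy-quark expansion [15] and the three-loop mass relation [7,8] as input.

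In this Letter we use them to obtain the mass dependence of the NNNLO helicity widths at fixed $W$ mass, which to our knowledge has not been given before. The error made at this order falls from $O[(m_b/m_t)\ln(m_t/m_b)]$ to $O(m_b^2/m_t^2)$. The improvement concerns the mass dependence only. We do not compute the massless N⁴LO correction, and we do not reduce the scale uncertainty of Ref. [1], which remains larger than the shift we find.

***The method.*** — Let $m$ be the top pole mass, $p=mv$ the top momentum, and $k$ the $W$ momentum, with $E=v\cdot k$. We set $x=m_W^2/m^2$ and $a=\alpha_s^{(5)}(\mu)/\pi$. For $q=b,c$ we write $\bar m_q$ for the $\overline{\rm MS}$ mass at the scale $\mu$, $m_q$ for the $\overline{\rm MS}$ mass at its own scale, and $L_q=\ln(\mu^2/m_q^2)$. The $u,d,s$ quarks are massless.

The helicity widths for five massless flavors are

$$
\hat\Gamma_\lambda(m)=N\sum_{n\ge0}a^ng_\lambda^{(n)},\qquad N=\frac{G_Fm^3|V_{tb}|^2}{8\sqrt2\,\pi},\tag{1}
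$$

with $g_0^{(0)}=(1-x)^2$, $g_L^{(0)}=2x(1-x)^2$ and $g_R^{(0)}=0$. A missing helicity index means the sum over $\lambda$. We define $D$ by $m\,\partial_m(Ng)=N\,Dg$ at fixed $m_W$ and $\mu$. On $g^{(0)}_\lambda$ and $g^{(1)}_\lambda$ it acts as $D=3-2x\partial_x$.

We first check that the helicity projection allows a local operator expansion. In terms of the usual structure functions,

$$
\Gamma_\lambda\propto\int_{m_W}^{E_{\max}}\!dE\,|\vec k|\,H_\lambda,\qquad
H_0=W_1+\frac{|\vec k|^2}{m_W^2}W_2,\qquad H_{L,R}=W_1\pm|\vec k|W_3,\tag{2}
$$

where $E_{\max}=(m^2+m_W^2)/2m$. The $W_i$ are discontinuities of forward amplitudes. These have a decay cut at $E\le E_{\max}$ and a crossed cut at $E\ge(3m^2-m_W^2)/2m$ [15]. The factors $|\vec k|=\sqrt{E^2-m_W^2}$ add only a cut on $[-m_W,m_W]$.

The integral can therefore be moved to the circle $|E-E_{\max}|=E_{\max}-m_W$. This circle touches the cuts only at $E=m_W$, and it stays a distance $(m-m_W)(m+3m_W)/2m$ from the crossed cut. On it the hadronic invariant mass obeys $|(p-k)^2|=(m-m_W)^2\gg m_q^2$. All light-quark thresholds lie deep inside.

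On the circle, an expansion by regions [16] involves only hard loop momenta, $\ell\sim m$, and soft ones, $\ell\sim m_q$. Hard subgraphs are Taylor series in the light masses. They contain only even powers, since $m_q\to-m_q$ is undone by reversing the sign of the right-handed field, which is absent from the weak current. Soft subgraphs are matrix elements of local operators in heavy-quark effective theory (HQET).

We define the HQET field $h$ with the mass $m_0$, the hard part of the pole mass at $m_q=0$. Soft integrals are scaleless at $m_q=0$. Hence $m_0$ is the pole mass that the same $\overline{\rm MS}$ top mass would give if all lighter quarks were massless.

Up to dimension five, the spin-averaged rate involves the following operators.

- The operator $\bar hh$ is normalized by flavor conservation. Its coefficient is the massless result $\hat\Gamma_\lambda(m_0)$.
- The matrix element of $\bar h\,iD^\nu h$ is proportional to $v^\nu$. The equation of motion reduces it to dimension five.
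- The chromomagnetic operator has zero matrix element, because the soft fields around a single quark carry no angular momentum.
- The kinetic operator, with matrix element $\mu_\pi^2$, and the operators $\bar m_q^2\,\bar hh$ remain.

Thus, to all orders in $\alpha_s$ and up to terms of relative order $m_q^3/m^3$,

$$
\Gamma_\lambda=\hat\Gamma_\lambda(m_0)+\frac{N}{m^2}\Big(K_\lambda\mu_\pi^2+\sum_qC'_{\lambda q}\bar m_q^2\Big),\tag{3}
$$

$$
m=m_0+\delta m+\frac1{2m}\Big(\mu_\pi^2+\sum_qh_q\bar m_q^2\Big).\tag{4}
$$

Here $\delta m$ is the on-shell self-energy of a static quark, which is of first order in the light masses. The hard coefficients $K_\lambda$, $C'_{\lambda q}$ and $h_q$ do not depend on these masses. Eliminating $m_0$ gives

$$
\Gamma_\lambda=\hat\Gamma_\lambda(m-\delta m)+\frac{N}{m^2}\Big(J_\lambda\mu_\pi^2+\sum_qC_{\lambda q}\bar m_q^2\Big),\qquad J_\lambda=K_\lambda-\tfrac12Dg_\lambda .\tag{5}
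$$

All non-analytic dependence on $m_q$ is contained in $\delta m$ and $\mu_\pi^2$. Both also appear in the mass formula (4), so they can be read off from the known mass relation.

For one massive flavor with pole mass $rm$ and $n_l$ massless flavors, Eq. (23) of Ref. [8] gives the $r$-dependent part of $\bar m_t(m)/m$ at $\mu=m$ as

$$
\begin{aligned}
z={}&a^2\Big(-\frac{\pi^2}6r+r^2\Big)+a^3\pi^2r\Big[-\frac{29513}{2430}-\frac{13\pi}{162}+\frac{1199}{81}\ln2+\frac{31}{18}\ln r\\
&+n_l\Big(\frac7{27}-\frac29\ln2-\frac19\ln r\Big)\Big]+a^3r^2\big[(4+\kappa)\ln r+\text{const}\big]+\dots,
\end{aligned}\tag{6}
$$

where

$$
\kappa=\frac{3\pi^2}2-\frac{\pi^4}{12}=6.687.
$$

The five- and six-flavor couplings at $\mu=m$ agree to the accuracy needed. The massless relation reads $\bar m_t(m)=m_0[1-a(4/3+\ln(m^2/m_0^2))+\dots]$. Equating the two expressions for $\bar m_t(m)$ gives

$$
m-m_0=-mz\,(1-2a/3)+O(a^4).
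$$

In the linear terms we insert $rm=m_q(1+4a/3)$ and $n_l=4$, and evolve the coupling to $\mu$. Writing $\delta m=m\sum_na^ns_n$, we find

$$
s_2=\frac{\pi^2}6\,\frac{m_b+m_c}m,\qquad
s_3=\frac{\pi^2}6\Big[\sum_q\frac{m_q}m\Big(d_1+\frac{23}6L_q\Big)+\frac23\,\frac{m_c}m\,I\Big],\tag{7}
$$

$$
d_1=\frac{27263}{405}+\frac{13\pi}{27}-\frac{2254}{27}\ln2=10.9637 .
$$

The term $I$ is not contained in Eq. (6). It comes from the only three-loop diagram with both a $b$ loop and a $c$ loop, the chain of two bubbles (see also Ref. [14]). A chain contributes the Coulomb self-energy

$$
\frac{4a}3\int_0^\infty\frac{d\ell}{1-\frac a6\sum_f\big[\ln\frac{\ell^2}{\mu^2}-\frac53+P_f\big]},\qquad
P_f=6\int_0^1du\,u\bar u\,\ln\Big(1+\frac{m_f^2}{u\bar u\,\ell^2}\Big),
$$

where $\bar u=1-u$ and $f$ runs over the five flavors. The integral $\int d\ell\,P_q=3\pi^2m_q/4$ reproduces $s_2$. The mixed term is $\frac2{27}a^3\int d\ell\,P_bP_c$. We evaluate it with

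$$
\int_0^\infty d\ell\,\ln\Big(1+\frac{A^2}{\ell^2}\Big)\ln\Big(1+\frac{B^2}{\ell^2}\Big)=2\pi\,\Phi(A,B),
$$

where $\Phi=(A+B)\ln(A+B)-A\ln A-B\ln B$. This identity follows by applying $\partial_A\partial_B$ to both sides. With $\rho=m_c/m_b$,

$$
\begin{aligned}
I&=\frac{48}\pi\int_0^1\!du\,dw\;u\bar u\,w\bar w\;\Phi\Big(\frac1{\rho\sqrt{u\bar u}},\frac1{\sqrt{w\bar w}}\Big)\\
&=\ln\frac1\rho+\frac73-2\ln2+\frac9{16}\rho-\frac4{15}\rho^2+O(\rho^3\ln\rho).
\end{aligned}\tag{8}
$$

We turn to the quadratic terms. A single dressed gluon does not contribute to $\mu_\pi^2$ [17]. In Feynman gauge and $d$ Euclidean dimensions, the vertex and seagull graphs give the angular average of $\vec\ell^{\,2}/\ell_0^2+(d-1)$, which vanishes. Therefore $\mu_\pi^2$ starts at $a^3$, where it is a sum over single flavors.

In Eq. (6) we now insert $r^2=(\bar m_q^2/m^2)[1+a(8/3-4\ln r)]$. This cancels the 4 in $4+\kappa$. The remaining logarithm cannot belong to the hard coefficient $h_q$, so Eq. (4) requires

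$$
\mu_\pi^2=\kappa\,a^3\sum_q\bar m_q^2\,(L_q+\text{const})+O(a^4).\tag{9}
$$

We absorb the constant into $C_{\lambda q}$.

By Eq. (9), only the Born value of $K_\lambda$ is needed. Reparametrization invariance [18] fixes it as the average of the free decay over a quark momentum $\vec\ell$ with $\langle\ell^i\ell^j\rangle=\delta^{ij}\mu_\pi^2/3$. There are two effects. Time dilation multiplies every width by $1-\mu_\pi^2/2m^2$. In addition, helicity is defined with respect to $v$ rather than the quark momentum. In the $W$ rest frame the two axes differ by the angle $\theta=\ell_\perp m_W/(m|\vec k|)$. With $|\vec k|=m(1-x)/2$,

$$
\langle\theta^2\rangle=\frac{8x}{3(1-x)^2}\,\frac{\mu_\pi^2}{m^2}.
$$

A spin-one rotation by $\theta$ transfers the fraction $\theta^2/2$ between the longitudinal state and each transverse state, in both directions. Hence

$$
K_0=-\tfrac12(1-x)^2-\tfrac83x(1-x),\quad K_L=-x(1-x)^2+\tfrac43x(1-2x),\quad K_R=\tfrac43x.\tag{10}
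$$

As a check, $K_L-K_R=-\frac x3(3+2x+3x^2)$ agrees with the kinetic correction to the forward-backward asymmetry in $B\to X_s\ell^+\ell^-$ [19].

Using $Dg_0^{(0)}=(1-x)(3+x)$ and $Dg_L^{(0)}=2x(1-x)(1+3x)$, we obtain

$$
J_0=-\tfrac23(1-x)(3+4x),\qquad J_L=-\tfrac23x(1+4x-3x^2),\qquad J_R=\tfrac43x.\tag{11}
$$

Expanding Eq. (5) in $a$ now gives our main result:

$$
\Gamma_\lambda=N\Big[\sum_{n=0}^3a^ng_\lambda^{(n)}+a^2\Delta_\lambda^{(2)}+a^3\Delta^{(3)}_\lambda+\sum_q\frac{\bar m_q^2}{m^2}C_{\lambda q}+O\Big(a^4,\frac{m_q^3}{m^3}\Big)\Big],\tag{12}
$$

$$
\boxed{\;\Delta_\lambda^{(2)}=-s_2\,Dg_\lambda^{(0)},\qquad
\Delta_\lambda^{(3)}=-s_3\,Dg_\lambda^{(0)}-s_2\,Dg_\lambda^{(1)}+\kappa J_\lambda\sum_q\frac{\bar m_q^2}{m^2}L_q\;}\tag{13}
$$

The $C_{\lambda q}$ are power series in $a$ that are independent of the light masses, and $C_{\lambda c}$ starts at $a^2$. The $g^{(1)}_\lambda$ are known in closed form [20], so Eq. (13) is fully explicit.

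The semileptonic width provides a further check. Since $2\int_0^1dx\,Dg^{(0)}=5$, Eq. (13) gives the relative correction $-\frac56\pi^2a^2m_q/m$. This is the linear term of the direct NNLO calculation [10].

***The inclusive decay width.*** — For the sum over helicities, $Dg^{(0)}=3(1-x)(1+x+2x^2)$ and $J=-2(1-x^3)$. Define

$$
F=\frac{2\pi^2}3+4\,\mathrm{Li}_2(x)+2\ln x\ln(1-x).
$$

The NLO width [21] is

$$
\begin{aligned}
\tfrac32g^{(1)}={}&-(1-x)^2\big[(1+2x)F+(5+4x)\ln(1-x)\big]\\
&-2x(1+x)(1-2x)\ln x+\tfrac12(1-x)(5+9x-6x^2).
\end{aligned}
$$

Using $F'=-2\ln(1-x)/x-2\ln x/(1-x)$, we find

$$
\begin{aligned}
Dg^{(1)}={}&-2(1-x)(1+x+2x^2)F-\tfrac23(1-x)(19+13x+4x^2)\ln(1-x)\\
&-\tfrac43x(3+3x+2x^2)\ln x+\tfrac13(15-8x+11x^2-18x^3).
\end{aligned}\tag{14}
$$

We adopt the inputs of Ref. [1]: $m=172.69$ GeV, $m_W=80.377$ GeV and $\mu=m/2$. They give $a=0.03784$ and $N=1.6900$ GeV for $V_{tb}=1$. We add $m_b=4.18$ GeV and $m_c=1.27$ GeV [22], for which $\bar m_b=2.88$ GeV and $\bar m_c=0.63$ GeV. Then $I=2.28$, $s_2=0.05191$ and $s_3=1.903$. The resulting coefficients are listed in Table I.

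| | $\lambda=0$ | $\lambda=L$ | $\lambda=R$ | sum |
|---|---|---|---|---|
| $g^{(1)}_\lambda$ | $-1.7137$ | $-0.5133$ | $0.0241$ | $-2.2029$ |
| $Dg^{(0)}_\lambda$ | $2.5198$ | $0.5600$ | $0$ | $3.0798$ |
| $Dg^{(1)}_\lambda$ | $-7.0398$ | $-0.9650$ | $0.0688$ | $-7.9360$ |
| $J_\lambda$ | $-2.0193$ | $-0.2492$ | $0.2888$ | $-1.9797$ |
| $\Delta^{(2)}_\lambda$ | $-0.1308$ | $-0.0291$ | $0$ | $-0.1599$ |
| $\Delta^{(3)}_\lambda$ | $-4.455$ | $-1.019$ | $-0.0001$ | $-5.473$ |

*Table I. The coefficients in Eq. (13) at $\mu=m/2$. The $g^{(1)}_\lambda$ follow from Eqs. (14)–(17) of Ref. [20] and reproduce the NLO results of Ref. [1].*

The $\Delta$ terms lower the width by $0.39$ MeV at NNLO and by $0.50$ MeV at NNNLO. The massless NNNLO correction is $-7.24$ MeV, so it grows by 6.9%. In the normalization of Ref. [1],

$$
\mathbf c_2:\;-21.23\to-21.58,\qquad\mathbf c_3:\;-174.3\to-186.3.\tag{15}
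$$

The logarithm proportional to $\kappa$ contributes only $-2$ keV.

For the analytic term we write

$$
C_b=-3(1+x^2)\,(1+k_1a+k_2a^2+k_3a^3).
$$

Let $y$ be the squared ratio of the bottom and top pole masses. Expanding the NLO result of Ref. [21] to first order in $y$ gives $-3(1+x^2)y-\frac a3\,y\,G$, with

$$
\begin{aligned}
G={}&2(1-x)(3x-1)F+18(1+x^2)\ln y-(62+8x+38x^2)\ln(1-x)\\
&-4x(1-5x)\ln x+11-62x-9x^2 .
\end{aligned}
$$

This expression reproduces the NLO ratio $-1.47\%$ of Ref. [1]. Conversion to $\bar m_b$ removes $\ln y$, as Eq. (12) requires, and gives $k_1=0.80$. The complete mass correction through NNNLO is therefore

$$
\delta\Gamma_t=\big(-1.52-0.39-0.50-0.0021\,k_2-0.00008\,k_3\big)\ \text{MeV}.\tag{16}
$$

The constant $k_2$ is contained in existing NNLO calculations [23], but we have not extracted it. The constant $k_3$ is unknown. If it is comparable to the massless ratio $g^{(3)}/g^{(0)}=-90$, it changes the NNNLO correction by 0.1%. The charm analogues are smaller by a factor of about 20.

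To compare with the extrapolation in Ref. [1], we switch to its conventions: a massless charm quark and a bottom pole mass of $4.78$ GeV. Then $d_1$ is replaced by $d_1-4/3$, and [24]

$$
\bar m_b^2/m^2=y\,(1-14.24a-55.2a^2-432a^3).
$$

The second- and third-order mass corrections become

$$
\begin{aligned}
\delta\Gamma_t^{(2)}&=(-0.34+0.39-0.0058\,k_2)\ \text{MeV},\\
\delta\Gamma_t^{(3)}&=(-0.38+0.10+0.003\,k_2-0.0002\,k_3)\ \text{MeV},
\end{aligned}\tag{17}
$$

where the first entry in each line is the linear term. A ratio of $-1.47\%$ would mean $\delta\Gamma_t^{(3)}=+0.11$ MeV. The extrapolation thus describes the logarithms from the running $b$ mass well. It misses the linear term, which is larger and has the opposite sign.

Ref. [1] does not state whether its closed $b$ loops were massive. Its NNLO ratio corresponds to $k_2\approx-50$ if they were, and to $k_2\approx8$ if they were not. We allow $|k_2|\le50$ and $|k_3|\le500$. These ranges are estimates, not bounds. They give $\delta\Gamma_t=-2.41\pm0.15$ MeV.

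***The $W$-helicity fractions and angular asymmetries.*** — The fractions shift by $\delta f_\lambda=(\delta\Gamma_\lambda-f_\lambda\delta\Gamma_t)/\Gamma_t$. We use the unexpanded ratios of Ref. [1] and list the increments due to the $\Delta$ terms at NNLO and NNNLO:

$$
\begin{aligned}
\delta f_0&=(-3.8-4.9)\times10^{-5},\\
\delta f_L&=(+3.8+4.8)\times10^{-5},\\
\delta f_R&=(+0.04+0.05)\times10^{-5}.
\end{aligned}\tag{18}
$$

The NNNLO correction to $f_0$ changes from $-0.000613$ to $-0.000662$, and that to $f_L$ from $0.000586$ to $0.000634$. Both grow by 8%. The magnitude of the forward-backward asymmetry, $\frac34(f_L-f_R)$, increases by $6\times10^{-5}$. These shifts lie within the total errors quoted in Ref. [1].

The analytic terms $C_{\lambda b}$ are to be added to Eq. (18). At Born level they equal $-3+x^2$, $-2x-4x^2$ and $2x$ for $\lambda=0,L,R$ [20]. They matter mainly for $f_R$, to which they contribute $1.5\times10^{-4}$. Equation (12) shows that using $\bar m_b$ in this term absorbs all its logarithms through NNNLO, except the one proportional to $\kappa J_R$.

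***The $W$-energy distribution.*** — The contour argument also applies to the rate above a cut $E>E_c$, with a circle of radius $E_{\max}-E_c$. The expansion parameter is then $m_q(1-x)/[2(E_{\max}-E_c)]$. Differentiating with respect to $E_c$ gives, to all orders in $\alpha_s$,

$$
\frac{d\Gamma_\lambda}{dE}=\Big(1-\delta m\,\frac{\partial}{\partial m}\Big)\frac{d\hat\Gamma_\lambda}{dE}+O(m_q^2).\tag{19}
$$

Away from the endpoint the distribution starts at $O(\alpha_s)$. Its linear mass term therefore appears first at NNNLO, where it equals $-a^2s_2\,m\,\partial_m$ acting on the NLO distribution. The most singular part of this term is a shift of $E_{\max}$ by $-\frac12(1-x)a^2s_2m=-5.0$ MeV. Within a few GeV of the endpoint the expansion in $m_b$ fails, and Eq. (19) does not apply.

***Miscellaneous effects.*** — Since $\delta m$ starts at $a^2$, the linear term at any order requires the massless widths only at two orders lower. At N⁴LO, for a massless charm quark, it is

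$$
\Delta^{(4)}_\lambda\big|_{\rm lin}=-s_4\,Dg^{(0)}_\lambda-s_3\,Dg^{(1)}_\lambda-s_2\,Dg^{(2)}_\lambda .\tag{20}
$$

The static self-energy is independent of $m$ and $\mu$. It therefore has the form $\frac{\pi^2}6m_ba_b^2(1+d_1a_b+d_2a_b^2+\dots)$, where $a_b$ is the coupling at the scale $m_b$. Re-expanding with $\beta_0=23/12$ and $\beta_1=29/12$ gives

$$
s_4=\frac{\pi^2}6\frac{m_b}m\big[3\beta_0^2L_b^2+(3\beta_0d_1+2\beta_1)L_b+d_2\big].\tag{21}
$$

The logarithms at this order are thus explicit, with full color dependence. The constant $d_2$ is fixed by the recent four-loop mass relation [9]; we have not evaluated it. The contribution to the width is

$$
\big(-0.31-4.2\times10^{-4}\,d_2-1.4\times10^{-4}\,Dg^{(2)}\big)\ \text{MeV}.
$$

The explicit part is as large as the linear bottom terms at NNLO and NNNLO. This reflects the poor convergence of the pole-mass series [13,14].

The problem disappears when the $\overline{\rm MS}$ top mass is the input. That mass determines $m_0$ without reference to $m_b$ or $m_c$, so Eq. (3) has no linear term at any order. The value $1.3196$ GeV given in Ref. [1] for $\bar m_t(\bar m_t)=163.094$ GeV then receives only the quadratic correction of about $-1.5$ MeV. It becomes $1.3181$ GeV, before off-shell and electroweak effects.

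Finally we update the pole-scheme prediction. The off-shell-$W$ factors of Ref. [1] turn the massless NNNLO width into $1294.7$ MeV. The Born mass correction and the two ratios of $-1.47\%$ add up to $-1.65$ MeV. With the electroweak factor $1.0168$, these numbers reproduce its result of $1.3148$ GeV. We replace $-1.65$ MeV by Eq. (16), and neglect off-shell effects on this small term. The result is

$$
\Gamma_t=\Big[1.3140^{+0.003}_{-0.005}\times|V_{tb}|^2+0.027\,\big(m_t/\text{GeV}-172.69\big)\Big]\ \text{GeV},\tag{22}
$$

where the scale uncertainty and the slope are taken from Ref. [1].

***Conclusion.*** — We have extended the NNNLO predictions for top-quark decay to massive bottom and charm quarks. Equation (13) gives, for each $W$ helicity and any fixed $m_W/m_t<1$, every third-order mass term that dominates over $m_b^2/m_t^2$ as the light masses vanish. These terms enlarge the NNNLO corrections to $\Gamma_t$, $f_0$ and $f_L$ by 7–8%, and lower the predicted width by $0.8$ MeV. At this order the non-logarithmic $m_b^2$ coefficient remains to be computed, and we estimate its effect at a few tens of keV or less. A substantially smaller total error will require a short-distance top mass and the mixed QCD-electroweak corrections.
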